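# The Morse index of free boundary minimal bigraphs.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that, apart from the disk and the annulus, the compact orientable surface of genus $g$ with $b\geq1$ boundary components admits a free boundary minimal embedding in the unit ball of $\mathbb R^3$ whose Morse index and nullity sum to exactly $3g+2b+3$. This is the largest value possible for a mirror symmetric double graph of that topology. The proof rests on a sharp pointwise curvature estimate for such double graphs.

## 1 - The Morse index of free boundary minimal bigraphs.

Let $B$ be the closed unit ball of $\mathbb R^3$. Let $\Sigma\subset B$ be a compact, connected, embedded *free boundary minimal* surface, that is, a minimal surface which meets $\partial B$ orthogonally along $\partial\Sigma$. Denote its position vector by $X$, a unit normal by $N$, its shape operator by $A:=dN$, and its outward conormal by $\nu$. The second variation of area is the form
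$$
S(f,f):=\int_\Sigma\left(|\nabla f|^2-|A|^2f^2\right)-\int_{\partial\Sigma}f^2 .
$$
The *Morse index* $\operatorname{Ind}(\Sigma)$ counts its negative eigenvalues with multiplicity, and the *nullity* $\operatorname{Null}(\Sigma)$ is the dimension of its kernel.

Write $z:=X_3$. Let $R$ be the reflection in the plane $\{z=0\}$, which we call the *mirror*, and set $\Sigma^+:=\Sigma\cap\{z\geq0\}$. We call $\Sigma$ a *bigraph* whenever it is not flat, it is invariant under $R$, and $N$ can be chosen so that $N_3\geq0$ over $\Sigma^+$. We will see that $\Sigma^+$ is then a graph, and that $\Sigma$ meets the mirror orthogonally along finitely many closed curves and arcs. Let $m$ be the number of closed curves and $a$ the number of arcs. If $a>0$, then $\Sigma$ has genus $m$ and $a$ boundary components. If $a=0$, it has genus $m-1$ and two boundary components.

An embedded free boundary minimal annulus is the critical catenoid by [12], so we set annuli aside. In this note, we show

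**Theorem 1.1**

*Let $\Sigma$ be a bigraph which is not an annulus. Over the functions which are odd under $R$, the form $S$ has index $1$ and nullity $2$. Furthermore,*
$$
m+a-2\leq\operatorname{Ind}(\Sigma)\leq 3m+2a,\qquad \operatorname{Ind}(\Sigma)+\operatorname{Null}(\Sigma)\leq3m+2a+3 .
$$

Let $\sigma_1$ denote the first non-zero Steklov eigenvalue. We call a bigraph *maximal* whenever its induced metric maximises $\sigma_1\cdot\operatorname{Length}(\partial\Sigma)$ amongst all $R$-invariant metrics in some $C^\infty$ neighbourhood.

**Theorem 1.2**

*Let $\Sigma$ be a maximal bigraph which is not an annulus. Then*
$$
\operatorname{Ind}(\Sigma)+\operatorname{Null}(\Sigma)=3m+2a+3 .
$$

Maximal bigraphs are provided by Karpukhin, Kusner, McGrath & Stern [7]. For $g\geq0$ and $b\geq1$ with $2g+b\geq3$, double a disk with $g$ holes along these holes and along $b$ disjoint arcs of its outer boundary. They prove that the supremum of $\sigma_1\cdot\operatorname{Length}$, over the metrics invariant under the resulting involution, is attained. They also prove that the maximiser is induced by a free boundary minimal embedding, for which the involution is a reflection and each half is a graph over the mirror. Theorem 1.2 thus yields

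**Corollary 1.3**

*For all $g\geq0$ and $b\geq1$ with $2g+b\geq3$, there is an embedded free boundary minimal surface in $B$, of genus $g$ and with $b$ boundary components, such that*
$$
\operatorname{Ind}(\Sigma)+\operatorname{Null}(\Sigma)=3g+2b+3 .
$$

The key to these results is the following estimate, which does not depend on the topology.

**Theorem 1.4**

*Every bigraph satisfies $z|A|\leq\sqrt2\,N_3$ over $\Sigma^+$. Unless it is an annulus, the inequality is strict wherever $z>0$.*

Equality holds identically on the critical catenoid with horizontal axis. In the hyperbolic metric of the upper half-space, the principal curvatures of $\Sigma^+$ are $N_3\pm z|A|/\sqrt2$. The theorem therefore says that $\Sigma^+$ is locally convex in hyperbolic space.

Few Morse indices of free boundary minimal surfaces in $B$ are known. That of the critical catenoid is $4$, by Smith & Zhou [15], Devyver [4] and Tran [16]. Recently, Tran [17] and Karpukhin & Schulz [8] showed that the prismatic surfaces of genus zero with $b$ boundary components have index $2b$, with nullity $3$ [17]. A surface of genus one with connected boundary is shown in [8] to have index $5$. These computations use the representation theory of the symmetry group. We use only one reflection, and this is what allows us to reach every topological type. For comparison, when $\sigma_1=1$, the general estimate of Lima [10] gives $\operatorname{Ind}(\Sigma)\leq6g+3b-3$, where we obtain $3g+2b$.

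Several of our ingredients are borrowed. The interior equation behind Theorem 1.4 is that of Ahlfors' lemma [1]. Its natural boundary condition has the wrong sign for the maximum principle, and the new step is a change of unknown which corrects this. The nodal argument of Lemma 3.2 follows Choe & Soret [3], Kusner & McGrath [9] and [7], and its conclusion for the Steklov problem is already in [7]. The comparison of area with energy is due to Ejiri & Micallef [6] and Lima [10], and is used equivariantly in [17]. The lower bound uses the test functions of Ros [13].

We leave two questions open. Corollary 1.3 gives the index itself, namely $3g+2b$, exactly when the kernel of $S$ consists only of rotations, and we do not prove that this always holds. Nor do we settle the analogue of Urbano's theorem suggested in [15], that index $4$ characterises the critical catenoid.

## 2 - Proof of Theorem 1.4.

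Recall that $\Sigma$ is real analytic, and extends analytically across its boundary (c.f. [5]). Set $k:=|A|/\sqrt2$ and $n:=N_3$. Since $\Sigma$ is minimal,
$$
\Delta z=0,\qquad\Delta n=-2k^2n,\qquad|\nabla n|=k|\nabla z|,\qquad\Delta\log k=-2k^2, \tag{1}
$$
where the last relation holds wherever $k>0$.

Along $\partial\Sigma$ we have $\nu=X$. Let $\tau$ be the unit tangent such that $X\times\tau=N$, and let a prime denote differentiation along $\tau$. Differentiating $\langle X,N\rangle=0$ shows that $A\tau=\kappa\tau$ and $A\nu=-\kappa\nu$, where $\kappa=\pm k$. The Codazzi equation gives $(\nabla_\nu A)(\tau,\tau)=(\nabla_\tau A)(\nu,\tau)=-2\kappa$. Hence
$$
\tau'=-X-\kappa N,\qquad n'=\kappa\tau_3,\qquad\partial_\nu z=z,\qquad\partial_\nu n=-\kappa z,\qquad\partial_\nu k=-2k, \tag{2}
$$
again with $k>0$ in the last relation.

If $\Sigma$ were tangent to the mirror somewhere, it would locally be a graph equal to its own reflection, and would thus be flat. It therefore meets the mirror orthogonally, and $n$ is odd under $R$. The half $\Sigma^+$ is a connected surface with corners. Its boundary consists of the *seams*, which are the components of $\Sigma\cap\{z=0\}$, and of
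$$
\Gamma:=\partial\Sigma\cap\{z>0\}.
$$
Denote the horizontal projection by $p:=(X_1,X_2)$.

**Lemma 2.1**

*The function $h:=n/z$ extends to a smooth, positive, even function over $\Sigma$, which is equal to $k$ along the seams. Moreover, $p$ is injective over $\Sigma^+$.*

**Proof:** Since $n$ is odd and $dz\neq0$ along the seams, $h$ is smooth and even. Along the seams, $Ae_3=\nabla n=he_3$, so that $|h|=k$ there.

The function $n$ is non-negative and superharmonic over $\Sigma^+$. It does not vanish identically, as $\Sigma$ is not flat. It is therefore positive over the interior, and by Hopf's lemma $h>0$ along the seams away from their endpoints.

Suppose that $n$ vanishes at a point of $\Gamma$. Hopf's lemma and (2) give $\kappa>0$ there. Since $n'=0$ at a minimum, $\tau_3=0$. But then $n''=\kappa\tau_3'=-\kappa z<0$, which is absurd.

Suppose that $h$ vanishes at a corner. Then $n$ vanishes there to order at least $2$, and its leading term is a homogeneous harmonic polynomial which is non-negative over a quadrant. This term must be $czt$, where $c>0$ and $t$ is the inward coordinate normal to $\partial\Sigma$. Thus $\partial_\nu n=-cz+O(z^2)$ along $\Gamma$. However, $\kappa$ vanishes at the corner, so that $\partial_\nu n=O(z^2)$ by (2). This proves that $h>0$.

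Finally, let $\Omega$ be the component of $B\setminus\Sigma$ out of which $N$ points, and follow a vertical segment upwards from the mirror to the sphere. At any point of $\Sigma$ with $z>0$, the segment arrives from inside $\Omega$, because $n>0$, and if it continues then it leaves $\Omega$. If it starts on a seam, then it starts outside $\Omega$, because $h>0$ means that the vertical normal section bends towards $-N$. The segment can thus never enter $\Omega$, and it meets $\Sigma^+$ at most once. $\square$

We now prove Theorem 1.4, which states that $k\leq h$. Over the set $U:=\{z>0,\ k>0\}$, define
$$
w:=\frac hk,\qquad u:=\frac{1-w}{z},\qquad\rho:=\frac{|\nabla z|^2}{z^2}.
$$
By (1),
$$
\Delta\log w=-\frac{k^2|\nabla z|^2}{n^2}+\frac{|\nabla z|^2}{z^2}=\rho\left(1-w^{-2}\right),
$$
that is, $w\Delta w=|\nabla w|^2+\rho(w^2-1)$. Substituting $w=1-zu$ and using $\Delta z=0$, we obtain
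$$
\Delta u+\frac1{zw}\left\langle2\nabla z+z^2\nabla u,\nabla u\right\rangle=2\rho u. \tag{3}
$$
Along $\Gamma\cap U$, (2) gives $\partial_\nu\log w=1-\kappa/h$. Hence $\partial_\nu w=w-\kappa/k\geq w-1$, and so
$$
\partial_\nu u=\frac{w-1-\partial_\nu w}{z}\leq0. \tag{4}
$$

At an umbilic with $z>0$, $u$ tends to $-\infty$. Near the seams, $1-w$ is smooth and even, and it vanishes where $z=0$. It is thus $O(z^2)$, and $u$ tends to $0$ at the seams. Consequently, if $u\geq0$ at some point of $U$, then $u$ attains a non-negative maximum at a point of $U$.

Since $\rho\geq0$, the strong maximum principle and Hopf's lemma, applied to (3) and (4), show that $u$ is constant near this point. Since $\rho$ does not vanish over any open set, this constant is zero. By analyticity, $k=h$ over the whole of $\Sigma$.

It follows that either $k<h$ wherever $z>0$, or $k=h$ identically. In the second case, $\Sigma$ has no umbilics. It then carries a principal line field, which is tangent or normal to each boundary component, and it is therefore an annulus. This proves Theorem 1.4.

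## 3 - Proof of Theorem 1.1.

Suppose henceforth that $\Sigma$ is not an annulus. By Nitsche's theorem [11], it is not a disk either, so that $\chi(\Sigma)<0$. Define $q:\Sigma^+\to\mathbb R^2$ by
$$
q:=p-\frac1h(N_1,N_2).
$$
This is the point where the normal line meets the mirror. The functions $nq_i=X_iN_3-X_3N_i$ are the normal components of rotations about horizontal axes. They are odd, and they lie in the kernel of $S$.

Identify $\Sigma^+$ with the planar domain $P:=p(\Sigma^+)$.

**Lemma 3.1**

*The set $\Gamma$ lies in the outer boundary of $P$, and so inherits a cyclic order. Let $F$ be either $p$ or $q$. For any partition of $\Gamma$ into two cyclic intervals, there is an affine function $\ell$ such that $\ell\circ F$ is non-negative over one interval, is non-positive over the other, and has at most two zeros in $\Gamma$.*

**Proof:** By (2) and Theorem 1.4, along $\Gamma$,
$$
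\det(p,p')=n>0,\qquad\det(p',p'')=n-\kappa z>0. \tag{5}
$$
Note that $P$ lies to the left of $p'$. A closed component of $\Gamma$ thus winds positively about the origin, and must be the outer boundary of $P$. The same holds for any component of $\partial P$ containing a corner, since corners lie on the unit circle. This proves the first assertion. In particular, the holes of $P$ are bounded by the $m$ closed seams.

We now construct a strictly convex curve $C$ containing $p(\Gamma)$. If $a=0$, then by (5) the curve $p(\Gamma)$ is itself strictly convex and encloses the origin.

If $a>0$, then the outer boundary of $P$ meets the unit circle exactly at the $2a$ corners. These therefore occur in the same cyclic order on both curves. Along each arc of $\Gamma$ the polar angle increases. It increases by less than $2\pi$, for otherwise the arc, which begins and ends on the unit circle, would intersect itself. These arcs are thus radial graphs over disjoint intervals of angle. Complete them by arcs of the unit circle to a closed radial graph $C$. This curve has positive curvature away from the corners, and at each corner it is supported by the tangent to the unit circle. It is therefore strictly convex.

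Let $K$ be the convex body bounded by $C$. Since $|X|=1$ and $\langle X,N\rangle=\langle\tau,N\rangle=0$ along $\Gamma$,
$$
\langle q,p\rangle=1,\qquad\langle q,p'\rangle=0 .
$$
Thus $q$ is the pole of the tangent line to $C$ at $p$, and it is an exposed point of the polar body of $K$.

Both $p$ and $q$ therefore map $\Gamma$ injectively, preserving the cyclic order, into the extreme points of a planar convex body. Two cyclic intervals of such points are weakly separated by a line, and no line contains three of them. This completes the proof. $\square$

We also require the Steklov form
$$
E(f,f):=\int_\Sigma|\nabla f|^2-\int_{\partial\Sigma}f^2,
$$
whose kernel contains the coordinate functions.

**Lemma 3.2**

*Over the odd functions, $S$ has index $1$ and nullity $2$. If $\int_{\partial\Sigma}f=0$, then $E(f,f)\geq0$, with equality only when $f$ is a linear combination of $X_1,X_2,X_3$. In particular, $\sigma_1=1$.*

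**Proof:** We treat two problems simultaneously.

- Over the odd functions, set $\phi:=n$, $F:=q$, $\omega:=1+\kappa/h$, and $G(f,f):=S(f,f)+\int_{\partial\Sigma}\omega f^2$.
- Over the even functions, set $\phi:=1$, $F:=p$, $\omega:=1$, and $G(f,f):=E(f,f)+\int_{\partial\Sigma}f^2$.

The weight $\omega$ is smooth and positive. In the first case, this follows from Theorem 1.4 away from the mirror, and from $\kappa=h$ at the corners.

For smooth $f$ of the given parity, $f/\phi$ is smooth. By (1), (2) and integration by parts,
$$
G(f,f)=\int_\Sigma\phi^2\,|\nabla(f/\phi)|^2 .
$$
Thus $G$ is non-negative, with kernel spanned by $\phi$. By compactness, $G(f,f)+\int_{\partial\Sigma}\omega f^2$ is equivalent to the square of the $H^1$ norm. The eigenvalue problem
$$
G(f,\cdot)=\mu\int_{\partial\Sigma}\omega f\,\cdot
$$
therefore has discrete spectrum $0=\mu_0<\mu_1\leq\cdots$. Its eigenfunctions are smooth, and solve the Jacobi equation in the first case and the Laplace equation in the second. The functions $\phi F_1$ and $\phi F_2$ are independent eigenfunctions of eigenvalue $1$.

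We claim that $\mu_1=1$, with multiplicity $2$. Otherwise, there is an eigenfunction $f$ of eigenvalue $\mu_1$ which is orthogonal to $\phi$, $\phi F_1$ and $\phi F_2$ with respect to the boundary measure of density $\omega$.

The set $\{f\neq0,\ z>0\}$ has at most two components. Indeed, suppose that it has three. Restrict $f$ to two of them, and extend each restriction by zero and by parity. Some non-trivial combination of these two functions is orthogonal to $\phi$. It has Rayleigh quotient $\mu_1$, so that it is an eigenfunction. Since it vanishes over the third component, this contradicts unique continuation.

It follows that $f$ cannot take alternating signs at four cyclically ordered points of $\Gamma$. If it did, two disjoint paths in $P$ would join interlaced pairs of points of the outer boundary. Hence $\Gamma$ splits into two cyclic intervals, over which $f\geq0$ and $f\leq0$ respectively. With $\ell$ as in Lemma 3.1,
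$$
\int_\Gamma\omega f\,\phi\,(\ell\circ F)>0 .
$$
This contradicts the orthogonality, and proves the claim.

The claim says that $S$ over the odd functions, and $E$ over the even functions, each have index $1$ and nullity $2$. It also says that $E$ is non-negative over the even functions of zero boundary mean. Finally, for odd $f$,
$$
E(f,f)=\int_\Sigma z^2|\nabla(f/z)|^2,
$$
which is non-negative and vanishes only over the multiples of $z$. This completes the proof. $\square$

We now turn to the even functions. Extend $E$ to maps $V:\Sigma\to\mathbb R^3$ by summing over components. Write $V=fN+Y$, with $Y$ tangent to $\Sigma$, and let $DV$ denote the trace-free symmetric part of $\nabla Y+fA$. For any trace-free symmetric endomorphism $T$,
$$
\langle T,DV\rangle=\sum_i\langle T\nabla X_i,\nabla V_i\rangle. \tag{6}
$$
Let $\mathcal V$ be the space of $H^1$ maps such that $V\circ R=RV$ over $\Sigma$ and $\langle V,X\rangle=0$ over $\partial\Sigma$. For $V\in\mathcal V$, the functions $f$, $V_1$ and $V_2$ are even, $V_3$ is odd, and $Y$ is tangent to $\partial\Sigma$.

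**Lemma 3.3**

*For all smooth $V=fN+Y\in\mathcal V$,*
$$
S(f,f)=E(V,V)-2\int_\Sigma|DV|^2. \tag{7}
$$

**Proof:** Split $dV$ into its normal and tangential parts. This yields
$$
|dV|^2-2|DV|^2=|\nabla f-AY|^2+2\det(\nabla Y+fA).
$$
Since $A$ is trace-free and divergence-free, and $|AY|^2=-\operatorname{Ric}(Y,Y)$, the right-hand side is equal to
$$
|\nabla f|^2-|A|^2f^2+\operatorname{div}\big((\operatorname{div}Y)Y-\nabla_YY-2fAY\big).
$$
Along $\partial\Sigma$, $Y$ is parallel to $\tau$, so that $\langle AY,\nu\rangle=0$ and $-\langle\nabla_YY,\nu\rangle=|Y|^2$. The result follows by the divergence theorem. $\square$

Let $\mathcal Q$ be the space of $R$-invariant, trace-free, divergence-free symmetric endomorphisms $T$ such that $\langle T\tau,\nu\rangle=0$ along $\partial\Sigma$. These are the $R$-invariant holomorphic quadratic differentials which are real along the boundary.

We use the standard theory of the $\bar\partial$ operator with real boundary conditions (c.f. [10]). Since $\chi(\Sigma)<0$, the map $Y\mapsto DY$ is injective over the smooth tangent fields in $\mathcal V$. Its image consists exactly of those smooth, invariant, trace-free symmetric endomorphisms which are $L^2$ orthogonal to $\mathcal Q$.

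To find the dimension of $\mathcal Q$, straighten the $2a$ corners of $\Sigma^+$, and double it along its whole boundary. This gives a closed surface of genus $m$ with $2a$ marked points. The elements of $\mathcal Q$ become the real quadratic differentials with at most simple poles at these points. By the Riemann–Roch theorem,
$$
d:=\dim\mathcal Q=3m+2a-3 .
$$

Let $Z$ be the span of the even eigenfunctions of $S$ with non-positive eigenvalue. We claim that
$$
\dim Z\leq d+3. \tag{8}
$$
Impose on $f\in Z$ the $d$ conditions that $fA$ be orthogonal to $\mathcal Q$. There is then a unique $Y$ such that $V:=fN+Y$ lies in $\mathcal V$ and $DV=0$. Impose the two further conditions
$$
\int_{\partial\Sigma}V_1=\int_{\partial\Sigma}V_2=0 .
$$
By (7), $E(V,V)=S(f,f)\leq0$. By Lemma 3.2, $V=MX$ for some matrix $M$, which commutes with $R$.

Since $DV=0$, the symmetric part of $M$ restricts to a multiple of the metric over every tangent plane. As the Gauss image has non-empty interior, this symmetric part is a multiple of the identity. It vanishes, because $\langle V,X\rangle=0$ over $\partial\Sigma$. Thus $V$ is a multiple of $e_3\times X$. Our $d+2$ conditions therefore leave a space of dimension at most $1$, which proves (8).

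Adding the odd functions, we obtain
$$
\operatorname{Ind}(\Sigma)+\operatorname{Null}(\Sigma)\leq d+6=3m+2a+3 .
$$
Since $\chi(\Sigma)<0$, no rotation field is everywhere tangent to $\Sigma$. Thus $\operatorname{Null}(\Sigma)\geq3$, and $\operatorname{Ind}(\Sigma)\leq3m+2a$.

It remains to prove the lower bound. Let $W$ be a tangent field with vanishing divergence and curl, which is tangent to $\partial\Sigma$. By the free boundary form of Ros' identity (c.f. [2] and [14]),
$$
\sum_iS(W_i,W_i)=-2\int_{\partial\Sigma}|W|^2,
$$
and this is negative unless $W=0$.

These fields represent $H^1(\Sigma;\mathbb R)$, which has dimension $2m+a-1$. Its $R$-invariant part is $H^1(\Sigma^+;\mathbb R)$, which has dimension $m$. The anti-invariant fields thus form a space of dimension $m+a-1$. For these fields, $W_1$ and $W_2$ are odd, and $W_3$ is even.

Require $W_1$ and $W_2$ to be orthogonal to the unique odd eigenfunction of $S$ with negative eigenvalue. Then $S(W_3,W_3)<0$ unless $W=0$. The index over the even functions is therefore at least $m+a-3$, and so $\operatorname{Ind}(\Sigma)\geq m+a-2$. This proves Theorem 1.1.

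## 4 - Proof of Theorem 1.2.

We first derive a second order consequence of maximality.

**Lemma 4.1**

*Let $\Sigma$ be maximal. Let $T\in\mathcal Q$, let $\lambda$ be a smooth even function over $\partial\Sigma$, and define*
$$
L(f,g):=\int_\Sigma\langle T\nabla f,\nabla g\rangle+\int_{\partial\Sigma}\lambda fg .
$$
*Let $W:\Sigma\to\mathbb R^3$ be a smooth map such that $W\circ R=RW$ and $E(W_i,\cdot)=L(X_i,\cdot)$ for each $i$. Then*
$$
\frac12\int_\Sigma|T|^2\leq E(W,W).
$$

**Proof:** Since $X_j$ lies in the kernel of $E$, we have $L(X_i,X_j)=0$. Taking the trace gives $\int_{\partial\Sigma}\lambda=0$. Define the symmetric matrix
$$
\Theta_{ij}:=\frac12\int_\Sigma\langle T\nabla X_i,T\nabla X_j\rangle-E(W_i,W_j).
$$
It commutes with $R$, and we must show that $\operatorname{Tr}\Theta\leq0$.

Consider the pairs $(T_2,\lambda_2)$, where $T_2$ is a smooth, invariant, trace-free symmetric endomorphism and $\lambda_2$ is a smooth even function over $\partial\Sigma$. The map
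$$
(T_2,\lambda_2)\mapsto\int_\Sigma\langle T_2\nabla X_i,\nabla X_j\rangle+\int_{\partial\Sigma}\lambda_2X_iX_j
$$
is onto the symmetric matrices commuting with $R$. Indeed, any such matrix $M$ which is orthogonal to its image satisfies $D(MX)=0$ over $\Sigma$ and $\langle MX,X\rangle=0$ over $\partial\Sigma$, and so vanishes as in the proof of (8).

Fix $\epsilon>0$, and choose $(T_2,\lambda_2)$ with image $\Theta-\epsilon\operatorname{Id}$. Taking the trace gives
$$
\int_{\partial\Sigma}\lambda_2=\operatorname{Tr}\Theta-3\epsilon .
$$

Let $g_s$ be a smooth family of $R$-invariant metrics, starting at the induced metric. Choose it to be conformal to $\langle\exp(sT+s^2T_2)\cdot,\cdot\rangle$, with boundary length element $1+s\lambda+s^2\lambda_2$ times the original one. The Steklov form of $g_s$ is
$$
E_s(f,f)=\int_\Sigma\langle\exp(-sT-s^2T_2)\nabla f,\nabla f\rangle-\int_{\partial\Sigma}(1+s\lambda+s^2\lambda_2)f^2 .
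$$

Let $H$ be the space of $H^1$ functions which are orthogonal over $\partial\Sigma$ to $1,X_1,X_2,X_3$. By Lemma 3.2 and compactness, there is $c>0$ such that $E(v,v)\geq2c\|v\|^2_{H^1}$ over $H$. For $\xi\in\mathbb R^3$, set $f_\xi:=\langle\xi,X+sW\rangle$. Expanding in $s$, we obtain, for $v\in H$ and small $s$,
$$
\begin{aligned}
E_s(f_\xi,f_\xi)&=\left(\epsilon s^2+O(s^3)\right)|\xi|^2,\\
E_s(f_\xi,v)&=O(s^2)\,|\xi|\,\|v\|_{H^1},\\
E_s(v,v)&\geq c\|v\|_{H^1}^2 .
\end{aligned}
$$
Thus, for small $s$, $E_s$ is non-negative over the space of all $f_\xi+v$. This space has codimension $1$, so that $\sigma_1(g_s)\geq1$.

Since $\sigma_1(g_0)=1$, maximality implies that the boundary length of $g_s$ is at most that of $g_0$. Hence $\operatorname{Tr}\Theta\leq3\epsilon$, and the result follows upon letting $\epsilon$ tend to zero. $\square$

We now construct a space of even functions of dimension $d+3$ over which $S$ is non-positive. Consider the triples $(V,T,c)\in\mathcal V\times\mathcal Q\times\mathbb R^2$, where $c$ is viewed as a constant horizontal vector, such that
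$$
E(V-c,\Phi)=\int_\Sigma\langle T,D\Phi\rangle\quad\text{for all }\Phi\in\mathcal V. \tag{9}
$$
The form $E$ defines a Fredholm operator of index $0$ from $\mathcal V$ into its dual. Thus (9) describes the kernel of a Fredholm operator of index $d+2$. This operator is not surjective, since both sides of (9) always vanish for $\Phi=e_3\times X$. The solutions of (9) therefore form a space of dimension at least $d+3$.

Let $(V,T,c)$ be a solution, and write $V=fN+Y$ and $W:=V-c$. By parity, (9) also holds for the fields $\Phi$ which are tangent to $\partial B$ along $\partial\Sigma$ but not necessarily equivariant. It is thus a Poisson system, with a Dirichlet condition on the component of $V$ along $X$, and Neumann type conditions on the other two components. By elliptic regularity, $V$ is smooth.

Integrating by parts and using (6), we find a smooth even function $\lambda$ over $\partial\Sigma$ such that, for *every* map $\Phi:\Sigma\to\mathbb R^3$,
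$$
E(W,\Phi)=\sum_i\int_\Sigma\langle T\nabla X_i,\nabla\Phi_i\rangle+\int_{\partial\Sigma}\lambda\langle X,\Phi\rangle .
$$
Lemma 4.1 therefore applies to $(T,\lambda,W)$. Using in turn (7), then (9) with $\Phi=V$, and finally Lemma 4.1, we obtain
$$
\begin{aligned}
S(f,f)+\frac12\int_\Sigma|T-2DV|^2&=E(V,V)-2\int_\Sigma\langle T,DV\rangle+\frac12\int_\Sigma|T|^2\\
&=E(c,c)-E(W,W)+\frac12\int_\Sigma|T|^2\\
&\leq-|c|^2\operatorname{Length}(\partial\Sigma).
\end{aligned}
$$
In particular, $S(f,f)\leq0$.

Moreover, if $f=0$, then this inequality forces $c=0$ and $T=2DY$. Since $T$ is orthogonal to $DY$, both vanish, and hence so does $Y$. The map $(V,T,c)\mapsto f$ is thus injective.

It follows that the index and nullity of $S$ over the even functions sum to at least $d+3$. Equality therefore holds in (8). Together with the three odd directions given by Lemma 3.2, this yields
$$
\operatorname{Ind}(\Sigma)+\operatorname{Null}(\Sigma)=d+6=3m+2a+3 .
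$$
This proves Theorem 1.2.

## 5 - Bibliography.

[1] Ahlfors L. V., An extension of Schwarz's lemma, *Trans. Amer. Math. Soc.*, **43**, (1938), 359–364

[2] Ambrozio L., Carlotto A., Sharp B., Index estimates for free boundary minimal hypersurfaces, *Math. Ann.*, **370**, (2018), 1063–1078

[3] Choe J., Soret M., First eigenvalue of symmetric minimal surfaces in $S^3$, *Indiana Univ. Math. J.*, **58**, (2009), 269–281

[4] Devyver B., Index of the critical catenoid, *Geom. Dedicata*, **199**, (2019), 355–371

[5] Dierkes U., Hildebrandt S., Tromba A. J., *Regularity of minimal surfaces*, Springer, (2010)

[6] Ejiri N., Micallef M., Comparison between second variation of area and second variation of energy of a minimal surface, *Adv. Calc. Var.*, **1**, (2008), 223–239

[7] Karpukhin M., Kusner R., McGrath P., Stern D., Embedded minimal surfaces in $S^3$ and $B^3$ via equivariant eigenvalue optimization, arXiv:2402.13121

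[8] Karpukhin M., Schulz M. B., Index and nullity of minimal surfaces via representation theory, arXiv:2610.03023

[9] Kusner R., McGrath P., On Steklov eigenspaces for free boundary minimal surfaces in the unit ball, *Amer. J. Math.*, **146**, (2024)

[10] Lima V., Bounds for the Morse index of free boundary minimal surfaces, *Asian J. Math.*, **26**, (2022)

[11] Nitsche J. C. C., Stationary partitioning of convex bodies, *Arch. Rational Mech. Anal.*, **89**, (1985), 1–19

[12] Parise D., Zhu J. J., Uniqueness of free boundary minimal annuli, arXiv:2609.17512

[13] Ros A., One-sided complete stable minimal surfaces, *J. Diff. Geom.*, **74**, (2006), 69–92

[14] Sargent P., Index bounds for free boundary minimal surfaces of convex bodies, *Proc. Amer. Math. Soc.*, **145**, (2017), 2467–2480

[15] Smith G., Zhou D., The Morse index of the critical catenoid, arXiv:1609.01485

[16] Tran H., Index characterization for free boundary minimal surfaces, arXiv:1609.01651

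[17] Tran H., The Morse index of prismatic free boundary minimal surfaces in the unit ball, arXiv:2610.02078
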